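\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\BB{{\mathbb B}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\def\rk{\operatorname{rk}}

\begin{document}

\title{Area-contracting diffeomorphisms of the ball:\\ a transition to chaos without period doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tresser's conjecture predicts that an area-contracting diffeomorphism of the disc on the boundary of positive entropy has a period doubling cascade. We show that this statement fails in every dimension $d\geq 3$, in class $C^r$ for some $r>1$, however strong the contraction of areas is. We build an embedding of the ball which has zero entropy, is a limit of embeddings with positive entropy, and whose only periodic points are three hyperbolic fixed points. A variant has zero entropy and periodic orbits of infinitely many prime periods.
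\end{abstract}

\section{Introduction}

How does a smooth system pass from zero to positive topological entropy? On the interval the answer is known. A map with zero entropy only has periods that are powers of $2$~\cite{Sh,Mi}, and if it is a $C^1$ limit of maps with positive entropy, then all these periods occur~\cite{BH}. The resulting cascade has universal metric features~\cite{CT,F}. It persists for maps of $\RR^d$ that are close to one-dimensional ones~\cite{CEK}, and it is observed in many dissipative systems with a large phase space.

One would like a condition, meaningful in any dimension, which forces the transition to go through a cascade. The natural candidate is the contraction of two-dimensional areas. It leaves room for at most one non-negative Lyapunov exponent, and it only allows periodic orbits to bifurcate through a multiplier $\pm1$, as on the interval. We prove that from dimension three on, this condition is not sufficient.

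\paragraph{a -- The planar case.}
Tresser conjectured in 1983 that, among the area-contracting $C^r$ embeddings of the disc with $r>1$, those on the boundary of positive entropy generically have a doubling cascade~\cite{GT}. Crovisier, Pujals and Tresser~\cite{CPT} proved this, with no genericity assumption, for the \emph{mildly dissipative} embeddings of~\cite{CP}. These are the ones for which typical stable manifolds separate the disc, for every ergodic measure not carried by a sink. For such an embedding with zero entropy, and for any $r>1$, they obtained the following.
\begin{itemize}
\item[(P1)] If it is a limit of embeddings with positive entropy, it has a doubling cascade.
\item[(P2)] If all its periodic points are fixed, every forward orbit converges.
\item[(P3)] No unstable branch of a periodic point accumulates on that point.
\item[(P4)] Its set of periods is the union of a finite set and of finitely many sequences $(m2^j)_{j\geq0}$.
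\end{itemize}
The planar case without mild dissipation is listed as open in~\cite{X}. The four properties make sense for area-contracting embeddings of a ball of any dimension. To our knowledge, none of them had been decided there for $d\geq3$.

\paragraph{b -- Boundary of positive entropy.}
Let $\BB^d$ be the closed unit ball of $\RR^d$ and let $K\geq 0$. We say that an embedding $f\colon\BB^d\to\operatorname{Interior}(\BB^d)$ is \emph{$K$-dissipative} if
$$\sup\|{\wedge^2}Df\|\cdot\max(1,\sup\|Df\|)^K<1.$$
For $K=0$ this means that $f$ contracts areas. The condition gets stronger as $K$ increases.

\begin{theorem}\label{t.A}
For any $d\geq3$ and $K\geq0$, there exist $r>1$ and an orientation-preserving $K$-dissipative $C^r$ embedding $f$ of $\BB^d$ such that:
\begin{itemize}
\item[--] the only ergodic measures are the Dirac masses at two hyperbolic sinks and at a hyperbolic saddle $p$; in particular the entropy of $f$ vanishes;
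\item[--] the unstable manifold of $p$ contains an orbit which accumulates on $p$ in the future and does not converge;
\item[--] $f$ is a $C^r$ limit of $K$-dissipative embeddings with positive entropy.
\end{itemize}
\end{theorem}

Hence (P1), (P2) and (P3) fail. The stable manifold of $p$ contains a disc which separates the ball, so the analogue of mild dissipation does not restore them.

\paragraph{c -- Set of periods.}
Property (P4) fails too.

\begin{theorem}\label{t.B}
For any $d\geq3$ and $K\geq0$, there exist $r>1$ and an orientation-preserving $K$-dissipative $C^r$ embedding of $\BB^d$ with zero entropy whose set of periods consists of $1$ and of infinitely many prime numbers.
\end{theorem}

\paragraph{d -- Regularity.}
Our examples belong to the regularity class $r>1$ in which the planar conjecture is stated and in which (P1)--(P4) are proved. However $r-1$ is small and depends on $K$. The examples are also specially built, so they say nothing about a generic point of the boundary.

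\begin{question}
Do (P1)--(P4) hold for $C^2$ area-contracting embeddings of $\BB^3$? Does (P1) hold at generic points of the boundary of positive entropy?
\end{question}

\paragraph{e -- Related constructions.}
Removing orbits from a horseshoe by an inequality between past and future is the idea of the pruning fronts of Cvitanovi\'c, Gunaratne and Procaccia~\cite{CGP}, developed by de Carvalho~\cite{dC}. The orbit that we keep repeatedly copies its own beginning and spends most of its time near a fixed point, like the critical orbits of Hofbauer and Keller~\cite{HK}. Enforcing a hierarchical structure scale by scale is a classical device for tilings and cellular automata, see~\cite{Ga}. The specific difficulty here is a delay imposed by the dissipation.

\paragraph{f -- Summary of the proof.}
We start from an interval map with a repelling fixed point $0$ and a quadratic fold whose tip is sent to $0$. A second, contracted, coordinate stores the times of the previous visits to the fold. We raise the tip by an amount which depends on this coordinate, and this forbids some futures after a given past. A third coordinate makes the map invertible.

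\paragraph{\it The delay.}
An event of age $n$ is stored at an exponentially small scale. For the map to be smooth, it may only move the tip by an even smaller amount. Its effect is then felt after a time $\rho n$, where $\rho$ is large. Moreover, raising the tip only forbids the futures lying \emph{below} some level. An orbit which has made a mistake can therefore escape its removal by deviating upward during the delay.

\paragraph{\it Faults and ranks.}
We build a hierarchy of words in which each mistake, called a fault, has a rank. Any upward deviation during the delay turns out to be a fault of smaller rank. A fault of minimal rank cannot be escaped, so the remaining itineraries have no fault.

\paragraph{\it Smoothness.}
Each fine adjustment of the tip takes place just before a long passage near $0$, hence very close to the critical point, where the derivative is small. This is what keeps the derivative H\"older continuous.

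\paragraph{g -- Organization of the paper.}
Section~\ref{s.rules} introduces the pruning rules. Section~\ref{s.words} defines the hierarchy and Section~\ref{s.nofault} shows that the rules enforce it. The diffeomorphism is built in Section~\ref{s.map}. The theorems are proved in Section~\ref{s.proofs}.

\section{Pruning rules}\label{s.rules}

\subsection{Words and intervals}
A \emph{symbol} is an integer $n\geq1$, which we identify with the binary word $10^{n-1}$. The length $|w|$ of a word is always its binary length. Consider two sequences of symbols $a,v$, finite or not, neither being a prefix of the other. We say that $a$ is \emph{above} $v$, and that $v$ is \emph{below} $a$, if $a$ has the smaller symbol at the first place where they differ.

For a symbol $n$ and a word $v=n_1\dots n_s$, we define on $[1,9]$ the increasing maps
$$\beta_n(x)=5+\sqrt{10^{1-n}x},\qquad \gamma_v=10^{1-n_1}\,\beta_{n_2}\circ\dots\circ\beta_{n_s}.$$
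They satisfy
\begin{equation}\label{e.beta}
\beta_n([1,9])\subset[5,8],\qquad 10^{-n}\leq\beta_n'\leq2^{-n},\qquad 10^{-|v|}\leq\gamma_v'\leq2^{1-|v|}.
\end{equation}
Let $I_v=\gamma_v([1,9])$. The intervals $10^{1-n}[1,9]$ are pairwise disjoint. Hence if $v$ is below $v'$, then $I_v$ lies strictly to the left of $I_{v'}$. For an infinite sequence of symbols $a$, the intervals of its prefixes decrease to a point $Y(a)$. If $a$ begins with $v$, then $Y(a)\in\gamma_v([5,8])$.

\subsection{Rules}
An \emph{itinerary} is a sequence $\omega\in\{0,1\}^\ZZ$ with infinitely many $1$'s at positive times. A \emph{visit} is a time $i$ with $\omega_i=1$. Its \emph{past} is $(\omega_j)_{j<i}$, and its \emph{future} is $(\omega_j)_{j\geq i}$, read as a sequence of symbols.

Every rule has a binary word $u$, its \emph{memory}, and \emph{applies} at the visits whose past ends with $u$. It also has a \emph{threshold} $t$. There are three kinds of rules.
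\begin{itemize}
\item[--] A \emph{weak rule} $(u,v)$ requires the future not to be below the word $v$. We set $t=\min I_v$.
\item[--] A \emph{strong rule} $(u,v)$ requires the future to be above $v$. We set $t=\max I_v$. We only use it when the first symbol of $v$ is at least $2$.
\item[--] A \emph{ban} is violated as soon as it applies. We set $t=8.5$.
\end{itemize}
The word $v$ is the \emph{target}. All thresholds are at most $8.5$. The properties of the intervals $I_v$ give at once:

\begin{lemma}\label{l.threshold}
A rule which applies at a visit with future $a$ is obeyed if and only if $Y(a)\geq t$. If it is weak and obeyed, then $Y(a)\geq t+4\cdot10^{-|v|}$.
\end{lemma}

Given a family of rules, an itinerary is \emph{admissible} if it obeys all of them. It is \emph{safe} if moreover only weak rules ever apply to it.

\begin{definition}\label{d.regular}
Let $\rho\geq 1$. A family $\cR$ of rules is \emph{$\rho$-regular} if it has finitely many bans, finitely many rules with each memory, and if there is $C>0$ such that each weak or strong rule $(u,v)$, whose target begins with the symbol $n_1$, satisfies:
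\begin{itemize}
\item[(i)] $|v|\leq Cn_1$;
\item[(ii)] either $n_1\geq\rho|u|-C$ (the rule is a \emph{root}), or it has a \emph{parent} $(u',v')\in\cR$ such that $u'$ is a proper suffix of $u$, $v'$ is a prefix of $v$, and $|v'|\geq\rho|u|-C$.
\end{itemize}
\end{definition}

In such a family $\rho|u|\leq Cn_1+C$, so only finitely many rules have a given $n_1$, and the thresholds can only accumulate at $0$. The \emph{front} $E(P)$ of a past $P$ is the largest threshold of a rule whose memory is a suffix of $P$. It is $0$ if there is no such rule.

\begin{lemma}\label{l.front}
If $\cR$ is $\rho$-regular and two pasts have the same last $m$ letters, then $|E(P)-E(P')|\leq C'2^{-\rho m}$. The constant $C'$ only depends on $\rho$, $C$ and the bans.
\end{lemma}
\begin{proof}
We may assume that $m$ exceeds the lengths of the bans and that $E(P)>E(P')$. The rule which realizes $E(P)$ does not apply to $P'$, so it is not a ban. Follow its successive parents, and let $(u,v)$ be the last rule in this list which does not apply to $P'$. Then $|u|>m$ and $E(P)\in I_v$. If $(u,v)$ is a root, then $E(P)\leq10^{2-n_1}$ with $n_1\geq\rho m-C$. Otherwise its parent $(u',v')$ applies to $P'$, hence $E(P')\geq\min I_{v'}$. Since $E(P)\in I_{v'}$, the difference is at most $16\cdot2^{-|v'|}$, with $|v'|\geq\rho m-C$.
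\end{proof}

\section{A hierarchy of words}\label{s.words}

We fix an integer $Q\geq100$ and set
$$N=Q^8-Q^7,\qquad M=20Q,\qquad k_\ell=(N+1)Q^{2\ell}\quad(\ell\geq0).$$
The symbols $c\leq N$ are called \emph{labels} and the symbols $k>N$ \emph{passages}. A \emph{header} $(c,k)$ is a label followed by a passage. The \emph{level} of $k$, and of the header, is the least $\ell$ such that $k\leq k_\ell$.

\subsection{Units}
We define words $\tau_\ell$, $U_\ell^c$ and $D_j$, $j\geq1$, by induction. The word $\tau_\ell$ is empty for $\ell\leq4$, and
$$U_\ell^c=(c,k_\ell)\,\tau_\ell,\qquad
D_j=U_{j+1}^1\;U_{j-1}^N\;U_j^{N-1}U_j^{N-2}\cdots U_j^3\;U_{j+1}^2,\qquad
\tau_{j+4}=D_1\cdots D_j.$$
Let $\tau=D_1D_2D_3\cdots$ and $L_\ell=N+k_\ell+|\tau_\ell|$.

\begin{lemma}\label{l.size}
There is $\ell_0$ such that $Q/2\leq L_\ell/k_\ell\leq2Q$ for all $\ell\geq\ell_0$.
\end{lemma}
\begin{proof}
The ratios $a_j=|\tau_j|/k_j$ satisfy
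$$a_{j+4}=Q^{-2}a_{j+3}+Q^{-8}\big[2Q^2(1+a_{j+1})+(N-3)(1+a_j)+Q^{-2}(1+a_{j-1})\big]+o(1).$$
Let $S=N-3+2Q^2+Q^{-2}$. The coefficients of the $a_i$ on the right are positive and their sum is $Q^{-2}+SQ^{-8}<1$. So $(a_j)$ converges to the constant solution $S/(Q^8-Q^6-S)$, which lies in $(Q-1,Q+1)$.
\end{proof}

We also fix a set $\cL$ of integers larger than $\ell_0+5$, which will be empty for Theorem~\ref{t.A}. For each $\ell\in\cL$ we choose an integer $k^*_\ell\in[k_\ell/2,k_\ell)$ and define the \emph{loop} $O_\ell=(N,k_\ell^*)\,\tau_\ell$.

The \emph{units} are the loops and the words $U_\ell^c$ displayed in the definition of the $D_j$. A unit is determined by its header, from which it inherits a label and a level $\ell$. Its length is at most $L_\ell$, and $\tau_\ell$ is its \emph{body}. It is \emph{terminal} if its label is $2$. The units displayed in $D_1,D_2,\dots$ form a list, which defines the \emph{successor} and (except for the first one, $U_2^1$) the \emph{predecessor} of each of them. A loop is its own successor and predecessor.

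\begin{lemma}\label{l.suffix}
Let $V$ be a unit of level $\ell$. It ends with a passage at most equal to $k_4$. If a unit $V'$ is a proper suffix of $V$, then $V'$ is the terminal unit of some $D_j$ with $j\leq\ell-4$, and $V$ ends with a passage of level $j+4$ followed by $D_1\cdots D_j$.
\end{lemma}
\begin{proof}
By induction on the level, each header occurring in a unit begins a copy of the corresponding unit, which is contained in the first one. So $V'$ lies in one of the units listed in $\tau_\ell=D_1\cdots D_{\ell-4}$, which must be the last one, $U^2_{\ell-3}$. Either $V'$ is this unit, or it is a proper suffix of it and one concludes by induction. The first assertion follows by the same induction.
\end{proof}

To each unit $V$ we attach a \emph{required past} $V^-$, a \emph{sequel} $V^+$ and a \emph{rank} $\rk(V)$.
\begin{itemize}
\item[--] If $V$ is the first unit of $D_j$, then $V^-=0^{k_{j+3}}D_1\cdots D_{j-1}$ and $\rk(V)=j+2$.
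\item[--] If $V$ is another unit of $D_j$, with label $c$, then $V^-$ is its predecessor and $\rk(V)=j+\frac{c}{N+1}$.
\item[--] In both cases $V^+$ is the part of $D_j$ which follows $V$.
\item[--] For a loop, $O_\ell^-=O_\ell$, $\;O_\ell^+=(O_\ell)^M$ and $\rk(O_\ell)=\ell+1$.
\end{itemize}
The word $0^{k_{j+3}}$ asks for a passage of level at least $j+4$. We will use three immediate facts. The rank of a unit of level $\ell$ belongs to $(\ell-1,\ell+2)$. Every unit occurring in $\tau_\ell$ has rank at most $\ell-2$. Every unit occurring in $VV^+$ has rank at most $\rk(V)$.

\subsection{Faults}
\begin{definition}
An occurrence of a header in an itinerary is \emph{correct} if it is the header of a unit $V$ and is preceded by $V^-$. Otherwise it is a \emph{fault}.

A fault of level $\ell\geq5$ is \emph{remote} if it is the header of a unit $V$ and its past agrees with $V^-$ on the last $\min(|V^-|,L_{\ell-1})$ letters. Its rank is then $\rk(V)$. The other faults of level $\ell\geq5$ are \emph{recent} and have rank $\ell-2$.
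\end{definition}

A unit of level $\ell\geq5$ with label $1$ or $2$ has a predecessor of level $\ell-1$. Consequently no remote fault has label $2$, and a remote fault with label $1$ is preceded by the predecessor of its unit.

The \emph{model itineraries} are $\cdots000\,\tau$ and the periodic sequences $O_\ell^\infty$, $\ell\in\cL$. In a model, each header begins a copy of its unit. Unless it is a loop, this copy sits at its place in a copy of some $D_j$, which is preceded by $0^{k_{j+3}}D_1\cdots D_{j-1}$. So the models have no fault.

\subsection{The rules of the hierarchy}
For $\ell\geq5$ we cut the body just before the third passage displayed in $D_{\ell-4}$:
$$\tau_\ell=\sigma_\ell\,\pi_\ell,\qquad \sigma_\ell=\tau_{\ell-1}\,U^1_{\ell-3}\,U^N_{\ell-5}\,(N-1).$$
Thus $\pi_\ell$ begins with $k_{\ell-4}$. We also write $\sigma_{\ell+1}=\sigma_\ell\,\pi'_\ell$; the word $\pi'_\ell$ begins with $\pi_\ell$. Let $\cR$ be the following family, where $\ell\geq5$ in (R2)--(R6).
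\begin{itemize}
\item[(R0)] Finitely many bans, which exclude two consecutive labels and the faults of level at most $4$; and the weak rules $(0^N,N)$ and $(0^{k_4},\sigma_5)$.
\item[(R1)] The weak rules $(Vc,\;k_{\ell+1})$, where $V$ is a non-terminal unit of level $\ell\geq 0$ and $c$ is a label.
\item[(R2)] The weak rules $(U^N_{\ell-5}\,(N-1),\;\pi_\ell)$.
\item[(R3)] The weak rules $(0^{k_\ell}\sigma_\ell,\;\pi'_\ell)$.
\item[(R4)] The strong rules $(wh\sigma_\ell,\;\pi_\ell)$, where $|w|=L_{\ell-1}$ and $h$ is a header of level $\ell$ which is a recent fault when preceded by $w$.
\item[(R5)] The weak rules $(h\sigma_\ell,\;\pi_\ell V^+)$, where $V$ is a non-terminal unit of level $\ell$ with header $h$.
\item[(R6)] The strong rules $(wh\sigma_\ell,\;\pi_\ell V^+)$, with $V,h$ as in (R5), $|w|=|V^-|$ and $w\neq V^-$.
\end{itemize}

\begin{proposition}\label{p.regular}
The family $\cR$ is $\rho$-regular for $\rho=Q/10$, and the model itineraries are safe.
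\end{proposition}
\begin{proof}
Bans and strong rules never apply to a model, since it alternates labels and passages and has no fault. In a model, a non-terminal unit $V$ of level $\ell$ is followed by $V^+$, whose first passage has level at most $\ell+1$. This gives (R1), (R2) and (R5). A run of at least $k_\ell$ zeros is followed by $\tau_{\ell+1}$. This gives (R3) and the rest of (R0).

In (R2)--(R6) the target begins with $k_{\ell-4}$ and has length at most $(M+1)L_{\ell+5}$, so condition (i) follows from Lemma~\ref{l.size}. For condition (ii), the roots are (R0)--(R2), the parent of (R3)--(R5) is (R2), and the parent of (R6) is (R5). Thanks to the constant $C$, we only have to consider large $\ell$. Lemma~\ref{l.size} then gives
$$k_{\ell+1}\geq \tfrac Q2L_\ell,\qquad L_{\ell+1}\geq \tfrac{Q^2}4L_\ell,\qquad |\sigma_\ell|\leq2L_{\ell-1},\qquad |\pi_\ell|\geq \tfrac12L_\ell\geq\tfrac Q4k_\ell.$$
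The first inequality handles the roots. In (R3)--(R5) the memory has length at most $2k_\ell\leq|\pi_\ell|/\rho$. For (R6) there are three cases.
\begin{itemize}
\item[--] If $V$ is one of the first two units of $D_j$, the memory has length at most $2L_{j+3}$ and $V^+$ contains $\pi_{j+4}$.
\item[--] If $V=U_\ell^c$ with $3\leq c<N$, the memory has length at most $2L_\ell$ and $V^+$ contains $U^2_{\ell+1}$.
\item[--] If $V=O_\ell$, the memory has length at most $2L_\ell$ and $|V^+|\geq ML_\ell/2$.
\end{itemize}
In each case $V^+$ is at least $\rho$ times longer than the memory.
\end{proof}

\section{No fault}\label{s.nofault}

The goal of this section is to prove:

\begin{proposition}\label{p.nofault}
An admissible itinerary $\omega$ with infinitely many visits at negative times has no fault.
\end{proposition}

By (R0), labels and passages alternate in $\omega$, and all its faults have level at least $5$.

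\subsection{Upward deviations}
\begin{lemma}\label{l.deviation}
Suppose that a unit $V$ is followed in $\omega$ by a header $h'$ which is above the header $h$ of its successor. Then $h'$ is a fault, whose rank is smaller than $\rk(V)$.
\end{lemma}
\begin{proof}
Let $\ell,\ell'$ be the levels of $V,h'$, and let $c'$ be the label of $h'$. If $V$ is terminal, then $h=(1,k_{\ell+1})$, so $c'=1$ and $\ell'\leq\ell+1$. If $V$ is not terminal, the bound $\ell'\leq\ell+1$ comes from (R1).

Assume first that $h'$ is the header of a unit whose predecessor $V'$ occurs just before $h'$. As $h'\neq h$, we have $V'\neq V$, so one of these units is a proper suffix of the other. If $V$ were a suffix of $V'$, then by Lemma~\ref{l.suffix} $V$ would be terminal and $V'$ would have level at least $\ell+3$. This would give $c'=1$ and $\ell'\geq\ell+4$, which is impossible. So $V'$ is a proper suffix of $V$. By Lemma~\ref{l.suffix}, it closes some $D_j$ with $j\leq\ell-4$, and $h'$ is preceded by a passage of level $j+4$ followed by $D_1\cdots D_j$. But $h'$ opens $D_{j+1}$, which requires a passage of level at least $j+5$. Hence $h'$ is a fault, with rank at most $j+3\leq\ell-1<\rk(V)$.

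We now assume that we are not in this situation. Then $h'$ is a fault. Indeed the only unit without predecessor requires the past $0^{k_4}$, whereas $V$ ends with a passage at most equal to $k_4$. If the fault is recent, its rank is $\ell'-2\leq\ell-1<\rk(V)$. If it is remote, then $c'\notin\{1,2\}$, and so $V$ is not terminal. Two cases remain.
\begin{itemize}
\item[--] $c'=N$. Then $h$ has label $N$, so $V$ has label $1$ or is a loop, and $\rk(V)=\ell+1$. Moreover $h'$ is the header of a unit and its passage is shorter than that of $h$. Hence $\ell'\leq\ell-1$, and the rank of the fault is less than $\ell'+2\leq\ell+1$.
\item[--] $3\leq c'<N$. The required past of $h'$ is then a non-terminal unit $V'$. If $\ell'>\ell$, then $|V|\leq L_{\ell'-1}$. Since the fault is remote, one of $V,V'$ would be a suffix of the other. Both being non-terminal, they would coincide, a contradiction. So $\ell'\leq\ell$, and the rank is at most $\ell+\frac{c'}{N+1}$. If $V$ has label $1$ or $N$, then $\rk(V)\geq\ell+1$ and we are done. Otherwise $V$ has a label $c$ with $3\leq c<N$, its rank is $\ell+\frac c{N+1}$, and $h$ has label $c-1\geq c'$.\qedhere
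\end{itemize}
\end{proof}

\subsection{Proof of Proposition~\ref{p.nofault}}
Ranks are positive multiples of $1/(N+1)$. If $\omega$ has faults, we may thus choose one with minimal rank. Let $\ell\geq5$ be its level and let $a$ be the sequence of symbols which follows this header. We set $W=\tau_\ell$ if the fault is recent, and $W=\tau_\ell V^+$ if it is remote and is the header of the unit $V$.

We claim that $a$ is not above $W$. Otherwise, at the first difference, a header $h$ of $W$ is replaced by a header $h'$ above it. If $h$ opens a body, then $h=(1,k_2)$ and $h'$ is a fault of level at most $2$, which is excluded. In all other cases $h$ is the header of the successor of a unit $V'$ which occurs in $\omega$ just before $h'$. This unit lies in $\tau_\ell$ in the recent case and in $VV^+$ in the remote case. So $\rk(V')$ is at most the rank of our fault, and Lemma~\ref{l.deviation} contradicts minimality. The claim is proved.

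The passage of the fault is larger than $k_{\ell-1}$. By (R0) and the claim, $a$ begins with $\sigma_5$. If $a$ begins with $\sigma_i$ for some $i<\ell$, then (R3) applies after $\sigma_i$; together with the claim, it shows that $a$ begins with $\sigma_{i+1}$. Therefore $a$ begins with $\sigma_\ell$. After this word, a strong rule (R4) or (R6) applies, and it forces $a$ to be above $W$. This contradicts the claim.\qed

\subsection{Invariant measures}
\begin{corollary}\label{c.measure}
An ergodic shift-invariant probability measure carried by admissible itineraries is supported on the orbit of some $O_\ell^\infty$, $\ell\in\cL$. In particular there is none if $\cL=\emptyset$.
\end{corollary}
\begin{proof}
For a typical $\omega$, the visits have a positive frequency in the past, so $\omega$ has no fault. If it contains the header of a loop $O_\ell$, it does so at arbitrarily large times. Each such header is preceded by $O_\ell$, hence $\omega$ is a shift of $O_\ell^\infty$.

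Otherwise consider any header of $\omega$. It is the header of a unit of some $D_j$, so its level is at most $j+1$. Following the required pasts, we go back to the first unit of $D_j$, and then to a passage $n$ of level at least $j+4$, which ends at distance at most $|\tau_{j+4}|$ before our header. By Lemma~\ref{l.size} this distance is $O(n)$. We repeat the argument with the header of that passage. This gives passages $n_1<n_2<\cdots$ which grow at least geometrically, and such that $n_s$ lies within distance $O(n_s)$ of the origin. Runs of zeros of this size are incompatible with the convergence of the backward frequency of visits to a positive limit.
\end{proof}

\section{The diffeomorphism}\label{s.map}

Given $K$, we fix $\lambda>0$ with $10^{K+1}\lambda<1$, and then $Q$ so large that $2^{-\rho/2}\leq\lambda^3$ for $\rho=Q/10$. Let $E$ be the front of the family $\cR$.

\subsection{Reading the past}
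We identify a past $(\omega_{-j})_{j\geq1}$ with the number $\xi=\sum_{j\geq1}\lambda^{j-1}\omega_{-j}$. These numbers form a Cantor set $\Sigma$. Two pasts whose longest common suffix has length $m$ are at distance at least $\lambda^m/2$.

Suppose that $\varphi\colon\Sigma\to\RR$ satisfies $|\varphi(\xi)-\varphi(\xi')|\leq C|\xi-\xi'|^3$. We extend it to each gap of $\Sigma$ by an affine copy of a fixed smooth monotone step which is constant near the endpoints, and by constants to the unbounded components. The third derivative is then bounded on $\RR\setminus\Sigma$. It follows that the extension is $C^2$, with first and second derivatives vanishing on $\Sigma$ and bounded in terms of $C$.

By Lemma~\ref{l.front} this applies to $\sqrt E$. We get a $C^2$ function $e\colon\RR\to[0,\sqrt{8.5}]$ with $e^2=E$ on $\Sigma$.

Let $\eps\leq\lambda^3$ be a small positive number, to be chosen last. Let $n(\xi)\in\{1,2,\dots,\infty\}$ be the last symbol of the past $\xi$. The extension also applies to the functions $5\eps^{n(\xi)-1}$ and $(\eps/\sqrt{10})^{n(\xi)-1}$. Using a cut-off in $x$, we obtain a $C^2$ function $\psi\colon\RR^2\to[0,8]$ which vanishes for $x\notin[1,8.5]$ and satisfies, on $[2,8]\times\Sigma$,
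$$\psi(x,\xi)=\eps^{n(\xi)-1}\beta_{n(\xi)}(x)\quad\text{for }\xi\neq0,\qquad\psi(x,0)=0.$$
Its derivative in $x$ is bounded independently of $\eps$.

\subsection{Raising the tip}
Let $J=[2,8]$. We choose a smooth map $g\colon[-20,20]\to(-20,20)$ such that:
\begin{itemize}
\item[--] $g(x)=10x$ on $[-1,1]$ and $g(x)=(x-5)^2$ on $J$;
\item[--] $g'>0$ on $[-20,6/5]$ and $g([1,2]\cup[8,20])\subset[9,19]$;
\item[--] each of the intervals $[-20,0)$ and $[8,20]$ is attracted by a hyperbolic fixed sink.
\end{itemize}
Let $G(t)=(t/10)^A$, where $A$ is a large integer. A threshold whose target begins with $n_1$ satisfies $t/10\leq0.9^{n_1}$. By Definition~\ref{d.regular}(i) we can therefore choose $A$ so that $G(8.5)\leq0.1$ and
\begin{equation}\label{e.G}
G(t)\leq10^{-|v|-1}\quad\text{for each rule $(u,v)$ of $\cR$ with threshold $t$.}
\end{equation}
Let $\Phi$ be a smooth convex function which equals $\max(0,s)$ for $|s|\geq1$. We set
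$$\Theta(w,e)=G(e^2)\,\Phi\Big(\frac{e^2-w^2}{G(e^2)}\Big),\quad\Theta(w,0)=0,\qquad F(x,\xi)=g(x)+\Theta(x-5,e(\xi)).$$
Then $F=g$ outside the interior of $J$. On $J\times\Sigma$, writing $E=E(\xi)$ and $G=G(E)$, the function $F$ is a non-decreasing function of $g(x)$ and
\begin{equation}\label{e.F}
F\geq\max(g,E),\qquad F=g\ \text{ if }g\geq E+G,\qquad F=E\ \text{ if }g\leq E-G.
\end{equation}

\begin{lemma}\label{l.holder}
The function $F$ is $C^{1+\alpha}$, with $\alpha=1/(2A+1)$.
\end{lemma}
\begin{proof}
It is enough to consider $\Theta$, for $e^2\leq8.5$. It vanishes for $|w|\geq2|e|$, and the functions $\Phi'(s)$, $\Phi(s)-s\Phi'(s)$ are bounded and locally constant outside $[-1,1]$. For $e\neq0$ we thus get
$$|\Theta|\leq Ce^2,\qquad\|D\Theta\|\leq C|e|,\qquad\|D^2\Theta\|\leq C|e|^{-2A}.$$
In particular $\Theta$ is $C^1$. Take two points at distance $\delta\leq1$. If the segment between them meets $\{|e|\leq\delta^\alpha\}$, then $D\Theta=O(\delta^\alpha)$ at both points. Otherwise the variation of $D\Theta$ is $O(\delta^{1-2A\alpha})=O(\delta^\alpha)$.
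\end{proof}

\subsection{The embedding}
We choose smooth functions $\eta,b\colon\RR\to[0,1]$ and $\theta\colon\RR\to\RR$ such that:
\begin{itemize}
\item[--] $\eta=\theta=0$ and $b=1$ for $x\leq1$;
\item[--] $\theta'>0$ for $x>1$, and $b=0$ for $x\geq6/5$;
\item[--] $\eta=1$ and $\theta(x)=x$ for $x\geq2$.
\end{itemize}
On the box $B=[-20,20]\times[-2,2]\times[-21,21]$ we define
$$f(x,\xi,z)=\big(F(x,\xi)+(1-b(x))Z,\;\;\lambda\xi+\eta(x),\;\;\theta(x)-b(x)Z\big),\qquad Z=\eps\,(\psi(x,\xi)-z).$$
In particular
\begin{equation}\label{e.f}
f=(10x,\ \lambda\xi,\ \eps z)\ \text{ if }|x|\leq1,\qquad f=(F+Z,\ \lambda\xi+1,\ x)\ \text{ if }x\in J.
\end{equation}

\begin{lemma}\label{l.embedding}
For small $\eps$, the map $f$ is an orientation-preserving $C^{1+\alpha}$ embedding of $B$ into its interior. It has two hyperbolic fixed sinks and a hyperbolic saddle $p=(0,0,0)$. Any forward orbit which does not converge to one of these points stays in $\{x\in(0,1]\cup J\}$ and meets $\{x\in J\}$ infinitely often.
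\end{lemma}
\begin{proof}
Let $T$ denote $f$ as a function of $(x,\xi,Z)$; it does not depend on $\eps$. It is injective on $\{Z=0\}$: one recovers $x$ from $\theta(x)$ when $\theta(x)>0$ and from $g(x)$ otherwise, and then one recovers $\xi$. Since $\eta'\,\partial_\xi F=0$, its Jacobian on $\{Z=0\}$ is $-\lambda\,(b\,\partial_xF+(1-b)\theta')<0$. So $T$ is an embedding near $\{Z=0\}$. As $|Z|\leq29\eps$ and $\partial_zZ=-\eps$, the first assertion follows.

Points with $x=0$ converge to $p$, and points with $x<0$ converge to a sink. Points with $x\in[1,2]\cup[8,20]$ are sent to $\{x\geq8.5\}$. This region is forward invariant and $f=(g(x)-\eps z,\lambda\xi+1,x)$ there. For small $\eps$ it is attracted by a hyperbolic sink. Finally, no orbit stays in $\{0<x\leq1\}$.
\end{proof}

\subsection{Orbits and itineraries}
Consider a full orbit in $\{x\in(0,1]\cup J\}$. Its itinerary has a $1$ at the times when $x\in J$. By~\eqref{e.f}, the coordinate $\xi$ is the past of the itinerary. We number the visits by $i$, and denote by $x_i,\xi_i,Z_i$ the values at the $i$-th visit, by $n_i$ the time until the next visit, and by $y_i$ the first coordinate of the image. At the next visit, $z$ equals $\eps^{n_i-1}x_i$. Hence
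\begin{equation}\label{e.return}
y_i=F(x_i,\xi_i)+Z_i,\qquad x_{i+1}=10^{n_i-1}y_i,\qquad Z_{i+1}=\eps^{n_i}\big(\sqrt{y_i}-(x_i-5)\big).
\end{equation}

\begin{proposition}\label{p.admissible}
If the orbit has infinitely many visits in the past, then its itinerary is admissible. More precisely, for each $i$ we have $Z_i\geq0$ and
$$E(\xi_i)\leq y_i\leq Y(n_in_{i+1}\cdots).$$
\end{proposition}
\begin{proof}
Let $Z_i^-=\max(0,-Z_i)$. We have $y_i\geq(x_i-5)^2-Z_i^-$ and $y_i\geq2\cdot10^{1-n_i}$. So
$$Z_{i+1}^-\leq\eps^{n_i}Z_i^-/\sqrt{y_i}\leq Z_i^-/2.$$
The sequence $(Z_i)_{i\in\ZZ}$ is bounded, hence $Z^-_i=0$ for all $i$. By~\eqref{e.F}, it follows that $y_i\geq E(\xi_i)$ and $x_i\leq5+\sqrt{y_i}=\beta_{n_i}(x_{i+1})$. The maps $\beta_n$ being increasing, we get $y_i\leq\gamma_{n_i\dots n_s}(x_{s+1})$ for all $s\geq i$. We let $s\to\infty$ and apply Lemma~\ref{l.threshold}.
\end{proof}

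\begin{proposition}\label{p.realize}
Any safe itinerary is the itinerary of a full orbit of $f$. This orbit can be chosen periodic with the same period if the itinerary is periodic, and inside $W^u(p)$ if there is a first visit.
\end{proposition}
\begin{proof}
Set $y_i=Y(n_in_{i+1}\cdots)$, $x_i=5+\sqrt{y_i}$ and $Z_i=0$. By Lemma~\ref{l.threshold} and~\eqref{e.G}, we have $g(x_i)=y_i\geq E(\xi_i)+G(E(\xi_i))$. So $F(x_i,\xi_i)=y_i$, and the relations~\eqref{e.return} hold. At a first visit we have $\xi=z=0$, and the backward orbit $(10^{-m}x,0,0)$ converges to $p$.
\end{proof}

\subsection{Dissipation}
\begin{lemma}\label{l.dissipation}
For small $\eps$,
$$\lim_{n\to\infty}\tfrac1n\log\sup\|Df^n\|\leq\log10,\qquad\lim_{n\to\infty}\tfrac1n\log\sup\|{\wedge^2}Df^n\|\leq\log(10\lambda).$$
\end{lemma}
\begin{proof}
If $(\varphi_n)$ is a subadditive sequence of continuous functions over a continuous map of a compact metric space, then $\lim\frac1n\max\varphi_n$ is the supremum of $\lim\frac1n\int\varphi_n\,d\mu$ over the ergodic measures $\mu$, see~\cite{Sc}. So it suffices to bound the Lyapunov exponents of such a measure.

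By Lemma~\ref{l.embedding}, $\eta'$ vanishes on its support. One exponent is therefore $\log\lambda$, and the other two are those of the block of $Df$ in the variables $(x,z)$. Over $[0,1]\cup J$ this block has norm at most $10$, and at the sinks its spectral radius is less than $1$. Its determinant is $O(\eps)$. Hence each exponent is at most $\log10$, and each sum of two exponents is at most $\log(10\lambda)$.
\end{proof}

For $d>3$ we take the product of $f$ with the homothety of ratio $\lambda$ of $[-1,1]^{d-3}$. The lemma remains true. We then restrict the map to a smooth convex body which lies in the box and contains the image of the box in its interior, and we identify this body with $\BB^d$ by a diffeomorphism. Since $10^{K+1}\lambda<1$, \emph{every large iterate of the resulting embedding is $K$-dissipative}. In the next section it is thus enough to study $f$ on $B$, and to check that the conclusions pass to iterates.

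\section{Proof of the theorems}\label{s.proofs}

\subsection{Proof of Theorem~\ref{t.A}}
We take $\cL=\emptyset$. Consider an ergodic measure which is not carried by one of the three fixed points. By Lemma~\ref{l.embedding} and Proposition~\ref{p.admissible}, its typical orbits have admissible itineraries. This contradicts Corollary~\ref{c.measure}. So there are exactly three ergodic measures, and the entropy vanishes by the variational principle. Note also that the disc $\{x=0\}\subset W^s(p)$ separates $B$.

By Proposition~\ref{p.realize}, the itinerary $\cdots000\,\tau$ is realized by an orbit in $W^u(p)$. This orbit returns to $\{x\in J\}$ infinitely often. It also accumulates on $p$, because $\tau$ contains arbitrarily long passages.

It remains to approximate $f$. Let $\cR_m$ be the finite set of rules of $\cR$ whose memory has length at most $m$. Let $f_m$ be defined by the same formulas as $f$, with the front of $\cR_m$ in place of $E$. For large $m$, the families $\cR_m$ are $\rho$-regular with the same constants and bans as $\cR$. Their fronts converge uniformly to $E$, since the omitted thresholds tend to $0$. So the maps $f_m$ are bounded in $C^{1+\alpha}$ and converge uniformly to $f$. They thus converge in $C^r$ for $r=1+\alpha/2$, and so do their $n$-th iterates for each $n$. For large $m$ they are embeddings.

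Fix such an $m$. There is $L$ such that safety for $\cR_m$ only depends on the binary factors of length $L$ of the itinerary. Let $w$ be a prefix of $\tau$ which ends with a passage $k>L$, and let $w'$ be obtained from $w$ by replacing this last passage with $k+1$. In a bi-infinite concatenation of copies of $w$ and $w'$, each factor of length $L$ also occurs in $\cdots000\,\tau$. All these concatenations are therefore safe for $\cR_m$, and Proposition~\ref{p.realize} realizes them by orbits of $f_m$. The sets $[0,1]$ and $J$ are at distance $1$, so $f_m$ has positive entropy.

All these properties pass to iterates, and $K$-dissipation is a $C^1$-open condition. Theorem~\ref{t.A} follows.\qed

\subsection{Orbits which follow a loop}
Let $\ell\in\cL$, $q=|O_\ell|$ and $k=k_{\ell-4}$. Lemma~\ref{l.size} gives $k_{\ell+1}\leq4Qq$ and $q\leq2Q^9k$. We can thus choose $\eps$, independently of $\ell$, so that
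\begin{equation}\label{e.eps}
\eps^k\leq10^{-(2M+10)q}.
\end{equation}

\begin{proposition}\label{p.loop}
An ergodic measure of $f$ whose typical itinerary is a shift of $O_\ell^\infty$ is carried by a periodic orbit of period $q$.
\end{proposition}
\begin{proof}
Consider a full orbit with this itinerary. Let $X_i,Y_i$ be the values of $x_i,y_i$ for the periodic orbit given by Proposition~\ref{p.realize}. By Proposition~\ref{p.admissible} we have $y_i\leq Y_i$ and $x_i\leq X_i$. We call \emph{checkpoints} the visits at which the rule (R5) of $O_\ell$ applies; there is one in each period. At a checkpoint, $n_i=k$ and the front is the threshold $t$ of this rule. Its target has length between $Mq$ and $(M+1)q$. Writing $Y$ for the value of $Y_i$ at a checkpoint, $\Delta=Y-t$ and $G=G(t)$, we get
$$4\cdot10^{-(M+1)q}\leq\Delta\leq16\cdot2^{-Mq},\qquad G\leq\Delta/40.$$

\paragraph{\it Step 1: between checkpoints, $F=g$.}
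At a checkpoint $Y_i-y_i\leq\Delta$. At any visit,
$$Y_{i+1}-y_{i+1}\leq Y_{i+1}-g(x_{i+1})\leq6(X_{i+1}-x_{i+1})\leq10^{n_i}(Y_i-y_i).$$
So $Y_i-g(x_i)$ and $X_i-x_i$ never exceed $10^q\Delta\leq10^{-5Qq}$. In particular $x_i>5$. At a visit which is not a checkpoint, the rules that apply have targets of length at most $k_{\ell+1}\leq4Qq$. Lemma~\ref{l.threshold}, \eqref{e.G} and~\eqref{e.F} then show that $F=g$ there. With $w_i=x_i-5$, such a visit satisfies
\begin{equation}\label{e.Z}
Z_{i+1}=\eps^{n_i}\Big(\sqrt{w_i^2+Z_i}-w_i\Big)\leq Z_i/2.
\end{equation}
After a checkpoint, \eqref{e.return} gives $Z_{i+1}\leq3\eps^k$. Hence $0\leq Z_i\leq3\eps^k$ for all $i$.

\paragraph{\it Step 2: if $g(x)\leq t+G$ at a checkpoint, then $g(x)<t-G$ at the next one.}
Let $y$ be the value of $y_i$ at the first checkpoint, $\hat x$ the value of $x_i$ at the second, and $v$ the word between them. At the intermediate visits, $x_i\geq\beta_{n_i}(x_{i+1})-\sqrt{Z_i}$. By~\eqref{e.beta}, it follows that $y\geq\gamma_v(\hat x)-2q\eps^{k/2}$. The map $s\mapsto\gamma_v(5+\sqrt s)$ is increasing, fixes $Y$, and has derivative at most $2^{-q}$ on $10^{1-k}[1,9]$. If $g(\hat x)\geq t-G$, we deduce from~\eqref{e.eps} that $y\geq Y-\Delta/2$. But our assumption at the first checkpoint gives $y\leq t+G+3\eps^k<Y-\Delta/2$.

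\paragraph{\it Step 3: conclusion.}
By Step 2 and recurrence, a typical orbit satisfies either $g(x)>t+G$ at all checkpoints, or $g(x)<t-G$ at all checkpoints.

In the first case \eqref{e.Z} holds at every visit. So $Z_i=0$ and $x_i=\beta_{n_i}(x_{i+1})$ for all $i$, which gives $x_i=X_i$.

In the second case $y_i=t+Z_i$ at the checkpoints. Take two such orbits with the same itinerary and let $\delta=\sup_i|Z_i-\widetilde Z_i|$. Starting from a checkpoint and using~\eqref{e.return}, we see that all the differences $|x_i-\widetilde x_i|$ and $|y_i-\widetilde y_i|$ are at most $10^{2q}\delta$. Hence $|Z_{i+1}-\widetilde Z_{i+1}|\leq10^{4q}\eps^k\delta$ after a checkpoint. At the other visits, the expression in~\eqref{e.Z} has partial derivatives bounded by $1/2$ in $Z_i$ and by $3\cdot10^q\eps^k$ in $w_i$. Altogether $\delta\leq(\frac12+10^{4q}\eps^k)\delta$, so $\delta=0$ and the two orbits coincide. Applying this to an orbit and its image by $f^q$, we see that the orbit is fixed by $f^q$.

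In both cases the period is exactly $q$, which is the least period of the itinerary.
\end{proof}

\subsection{Proof of Theorem~\ref{t.B}}
When $k^*_\ell$ ranges over $[k_\ell/2,k_\ell)$, the length $|O_\ell|$ takes every integer value in $[L_\ell-k_\ell/2,L_\ell)$. This interval contains $[(1-\frac1{4Q})L_\ell,L_\ell)$. By the prime number theorem, it contains a prime for each large $\ell$. We let $\cL$ be the set of these $\ell$, and we choose $k^*_\ell$ so that $|O_\ell|$ is prime.

By Proposition~\ref{p.realize}, each $|O_\ell|$ is a period of $f$. By Corollary~\ref{c.measure} and Propositions~\ref{p.admissible} and~\ref{p.loop}, each ergodic measure is carried by a fixed point or by a periodic orbit of period $|O_\ell|$ for some $\ell\in\cL$. So the entropy vanishes, and there is no other period. The periods of $f^n$ are $1$ and those primes $|O_\ell|$ which do not divide $n$. A large iterate therefore satisfies Theorem~\ref{t.B}.\qed

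\end{document}
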